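\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A Positive Proportion of Small Gaps between Distinct Riemann Zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we show that a positive proportion of the gaps between distinct zeroes of the Riemann zeta function are shorter than the mean spacing of all zeroes. More precisely, this holds for gaps of at most $\lambda$ times the mean spacing whenever $\lambda>2u_1/3\pi=0.9535\ldots$, where $u_1$ is the least positive root of $\tan u=u$. Bui, Goldston, Milinovich and Montgomery had obtained infinitely many such gaps for $\lambda=0.991$, and a positive proportion for $\lambda=1.0522$. We solve the extremal problem behind their method exactly, and we prove bounds without logarithmic loss for the moments of the zeta function near its zeroes, taken against a long mollifier.
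\end{abstract}

\maketitle

\section{Introduction}

A theorem which says that zeroes of the zeta function are often close together may be true for an uninteresting reason: the zeroes it finds may coincide. All zeroes are believed to be simple, but no one can yet exclude that a sizeable proportion of them are multiple. The subject of this paper is small gaps which are not explained by multiplicity.

The Riemann hypothesis is assumed throughout. We write the non-trivial zeroes as $\rho=\tfrac12+i\gamma$, and sums over $\gamma$ count multiplicity. The parameter $T$ is large and $L=\log T$. The number of zeroes with $0<\gamma\le T$ is $N(T)\sim TL/2\pi$, so the mean spacing at height $T$ is $2\pi/L$.

Montgomery's pair correlation conjecture \cite{Mont} predicts that for every $\lambda>0$ a positive proportion of consecutive zeroes are within $\lambda$ mean spacings of one another. When multiple zeroes are allowed to count as gaps of length zero, a good deal is known. After work of Montgomery \cite{Mont}, Montgomery and Odlyzko \cite{MO}, Inoue \cite{Inoue} and others, Bondarenko and Heap \cite{BonHeap} have shown that the lower limit of the normalized spacings is at most $1/2$. For recent results on positive proportions, again with multiplicity, see \cite{DPC} and \cite{Lam}.

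Much less is known for distinct zeroes. Let $\gamma_d<\gamma_d^+$ be consecutive distinct ordinates. Following Bui, Goldston, Milinovich and Montgomery \cite{BGMM}, put
$$
\mu_d=\liminf_{\gamma_d\to\infty}\,(\gamma_d^+-\gamma_d)\frac{\log\gamma_d}{2\pi},
$$
and let $\mu_{D_d}$ be the infimum of those $\lambda$ for which
$$
\liminf_{T\to\infty}\frac{1}{N(T)}\,\#\Big\{0<\gamma_d\le T\;:\;\gamma_d^+-\gamma_d\le\frac{2\pi\lambda}{L}\Big\}>0.
$$
Then $\mu_d\le\mu_{D_d}$, and both should be $0$. Even $\mu_d\le1$ does not follow from counting, because the distinct zeroes could be sparser than the zeroes. It is proved in \cite{BGMM} that
\begin{equation}\label{old}
\mu_d\le0.991\qquad\text{and}\qquad\mu_{D_d}\le1.0522,
\end{equation}
and these are, to our knowledge, the best bounds in the literature. The proof of the first yields $\gg T\exp(-CL/\log L)$ gaps up to height $T$, which is less than a positive proportion. The second comes from pair correlation. Whether $\mu_{D_d}<1$ is left open in \cite{BGMM}, where it is observed that this would follow from a stronger bound for the mean multiplicity than the one available.

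We prove that $\mu_{D_d}<1$, with a constant that improves both parts of \eqref{old}. Let $u_1=4.4934\ldots$ be the least positive root of $\tan u=u$, and let
$$
\lambda_0=\frac{2u_1}{3\pi}=0.95353\ldots.
$$

\begin{thm}\label{main}
Assume the Riemann hypothesis and fix $\lambda>\lambda_0$. There are $c,\eta>0$ such that, for all large $T$, at least $c\,TL$ ordinates $\gamma\in(T,2T]$ have the following properties:
\begin{enumerate}
\item[(i)] $\tfrac12+i\gamma$ is a simple zero, and no other ordinate lies within $2\pi\eta/L$ of $\gamma$;
\item[(ii)] the interval $(\gamma,\gamma+2\pi\lambda/L)$ contains the ordinate of a zero of odd multiplicity.
\end{enumerate}
\end{thm}

Applying this at height $T/2$ with a slightly smaller $\lambda$, we obtain

\begin{cor}
On the Riemann hypothesis, $\mu_d\le\mu_{D_d}\le\lambda_0<0.9536$.
\end{cor}

\textit{Remark:} By (i), the gaps we find have length comparable to the mean spacing. Hence every subsequential limit of the distribution of normalized spacings gives positive mass to the interval $(0,0.9536)$, from which the origin is excluded.

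\textit{Remark:} As in \cite{BGMM}, we cannot show that the zero in (ii) is simple. We have not computed $c$ or $\eta$.

The passage from infinitely many gaps to a positive proportion rests on a moment estimate. Call $g$ a \emph{profile} if it is an entire function with $g(0)=0$. It need not be real on the real axis. For $y=T^\theta$ define the mollifier
$$
M(s;g)=\sum_{n\le y}\frac{\mu(n)}{n^s}\,g\Big(\frac{\log(y/n)}{L}\Big).
$$
Note that the argument of $g$ runs over $[0,\theta]$.

\begin{thm}\label{moments}
Assume the Riemann hypothesis. For each $q>0$ there is a positive integer $B$ with the following property. For fixed $0<\theta\le1$, fixed $R\ge1$, and a fixed polynomial $g(x)$ divisible by $x^B$,
$$
\sum_{T<\gamma\le2T}\;\max_{|z|\le R/L}\big|\zeta(\rho+z)M(\rho;g)\big|^q\ll TL .
$$
\end{thm}

\textit{Remark:} Harper \cite{Harper}, refining Soundararajan \cite{SoundMom}, obtained conditional moment bounds of the right order, and Kirila \cite{Kirila} carried these over to sums over zeroes. Mollified versions are known for short mollifiers built to resemble an Euler product; see for instance \cite{LR}. Such mollifiers are not enough here. To reach any $\lambda<1$ we shall need $\theta>0.43$, with a prescribed profile.

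\section{Two known formulas and an outline of the argument}

Let $Z(t)=e^{i\vartheta(t)}\zeta(\tfrac12+it)$ be Hardy's function. It is real for real $t$, and $\vartheta'(t)=\tfrac12\log t+O(1)$ for $t\ge2$. We detect gaps by the test introduced in \cite{BGMM}. If $h>0$ and
\begin{equation}\label{test}
Z'(\gamma)Z(\gamma+h)<0,
\end{equation}
then $\gamma$ is a simple zero of $Z$, and $Z$ changes sign in $(\gamma,\gamma+h)$.

The mollified average of the left side of \eqref{test} is given by the following formula. Write
$$
E(a)=\int_0^1e^{-ax}\,dx=\int_{-1}^0e^{av}\,dv .
$$

\begin{thm}[{\cite[Theorem 4]{BGMM}}]\label{CGG}
Fix $0<\theta<1/2$, a complex number $a$, and profiles $g_1,g_2$. Then
$$
\frac1L\sum_{T<\gamma\le2T}\zeta\Big(\rho+\frac aL\Big)\zeta'(1-\rho)M(\rho;g_1)M(1-\rho;g_2)
=\Big(\frac{\partial\Phi}{\partial b}(a,0)+o(1)\Big)\frac{TL}{2\pi},
$$
where, with $G_j(u)=\int_0^\theta g_j(x+u)\,dx$,
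\begin{align*}
\Phi(a,b)=\frac{\partial^2}{\partial u\,\partial v}\bigg\{&e^{-au-bv}\big(E(a+b)-E(a)E(b)\big)\\
&\quad\times\Big(\int_0^\theta g_1(x+u)g_2(x+v)\,dx+G_1(u)G_2(v)\Big)\\
&+G_1(u)G_2(v)\big(1-e^{-au}E(a)\big)\big(1-e^{-bv}E(b)\big)\bigg\}\bigg|_{u=v=0}.
\end{align*}
\end{thm}

This is the case $Q_1=1$, $Q_2(x)=x$, $b=0$ of the cited theorem, with $g_j(\theta x)$ in place of the function called $g_j(x)$ there. The formula is due to Conrey, Ghosh and Gonek, whose method is set out in \cite{CGG}. The unconditional treatment of the error terms is due to Bui and Heath-Brown \cite{BHB}, and Heap, Li and Zhao \cite{HLZ} extend it to general shifts and coefficients.

The second formula is Selberg's approximation to $\zeta'/\zeta$; see \cite{Selberg} or \cite[\S14.21]{Titch}. Let $\Lambda_x(n)$ equal $\Lambda(n)$ for $n\le x$, and $\Lambda(n)\log(x^2/n)/\log x$ for $x<n\le x^2$.

\begin{thm}[Selberg]\label{Sel}
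Assume the Riemann hypothesis. Let $t>2$ and $4\le x\le t^2$, and put $\delta=1/\log x$ and $P=\sum_{n\le x^2}\Lambda_x(n)n^{-1/2-\delta-it}$. Then for $\sigma\ge\tfrac12+\delta$,
\begin{equation}\label{sel1}
\frac{\zeta'}{\zeta}(\sigma+it)=-\sum_{n\le x^2}\frac{\Lambda_x(n)}{n^{\sigma+it}}+O\big(x^{1/2-\sigma}(|P|+\log t)\big),
\end{equation}
and
\begin{equation}\label{sel2}
\sum_\gamma\frac{\delta}{\delta^2+(t-\gamma)^2}\ll|P|+\log t .
\end{equation}
The implied constants are absolute.
\end{thm}

\textit{An outline of the proof of Theorem \ref{main}:} By Theorem \ref{CGG}, the average of $Z'(\gamma)Z(\gamma+2\pi\lambda/L)|M(\rho;g)|^2$ is a Hermitian form in $g$. We write this form down in Lemma \ref{form}. In \cite{BGMM} it was tested on shifted mollifiers with polynomial profiles. We use instead profiles for which $g'-2\pi i\lambda g$ is linear. For these, the integrals over $[0,\theta]$ which come from the mollifier join up with the integrals over $[-1,0]$ which come from the zeta function. Lemma \ref{profile} exhibits one such profile on which the form has the sign of $\sin u-u\cos u$ at $u=\pi\lambda(1+\theta)$. Letting $\theta$ approach $1/2$ produces $\lambda_0$.

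A negative average gives a positive proportion of negative terms once the mean square is bounded, and Theorem \ref{moments} supplies that bound. To prove it we write $\zeta M$ as a contour integral of a ratio of two values of $\zeta$ at nearby points. The small primes almost cancel in the ratio, and so no power of $L$ is lost. Lemma \ref{local} bounds the ratio by Dirichlet polynomials whose length falls as the contour moves to the right, and Lemma \ref{tail} shows that these polynomials are rarely large. We then choose the contour separately at each height. Varying the length of the polynomial with the size of the deviation is Soundararajan's idea \cite{SoundMom}. Contours adapted to the zeroes were used for sums of the M\"obius function by Maier and Montgomery \cite{MM} and by Soundararajan \cite{SoundMob}.

\section{Lemmata}

In the first two lemmas, $0<\theta<1/2$ and $\lambda>0$ are fixed. We put
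$$
\tau=2\pi\lambda,\qquad a=i\tau,\qquad E=E(a),\qquad \kappa=E'(a)+\tfrac12E(a),
$$
and for $\ell>0$,
\begin{equation}\label{Delta}
\Delta(\ell)=\int_{-\ell/2}^{\ell/2}v\sin(\tau v)\,dv=\frac{2}{\tau^2}\big(\sin(\pi\lambda\ell)-\pi\lambda\ell\cos(\pi\lambda\ell)\big).
\end{equation}
If $I$ is an interval with length $|I|$ and midpoint $v_I$, then
\begin{equation}\label{mid}
\int_I(v-v_I)e^{av}\,dv=ie^{av_I}\Delta(|I|).
\end{equation}
The case $I=[-1,0]$ gives $\kappa=ie^{-a/2}\Delta(1)$. For profiles $f$ and $g$ define
$$
Y(f)=\int_0^\theta(f'-af)\,dx,\qquad J(g)=\tfrac12g(\theta)+\int_0^\theta g\,dx,
$$
and
\begin{equation}\label{Qdef}
\begin{split}
Q(f,g)=-ie^{a/2}\bigg\{\kappa\int_0^\theta(f'-af)\overline{g'}\,dx&+\kappa Y(f)\overline{g(\theta)}\\
&+\big(f(\theta)-EY(f)\big)\overline{J(g)}\bigg\}.
\end{split}
\end{equation}
Finally, attach to each zero the real weight
$$
W(\gamma)=\frac1L\,\mathrm{Re}\Big(-ie^{a/2}\zeta\Big(\rho+\frac aL\Big)\zeta'(1-\rho)\Big)\,|M(\rho;g)|^2 .
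$$

\begin{lem}\label{form}
The form $Q$ is Hermitian, and for each fixed profile $g$,
\begin{equation}\label{first}
\sum_{T<\gamma\le2T}W(\gamma)=\big(Q(g,g)+o(1)\big)\frac{TL}{2\pi}.
\end{equation}
If $T$ is large, $\gamma\in(T,2T]$ and $W(\gamma)<0$, then $Z'(\gamma)Z(\gamma+\tau/L)<0$.
\end{lem}

\begin{proof}
We have $aE=1-e^{-a}$ and $a\kappa=1-E-\tfrac12aE$. Also
\begin{equation}\label{YJ}
Y(f)=(1+\tfrac a2)f(\theta)-aJ(f),
\end{equation}
so that $f(\theta)-EY(f)=a\kappa f(\theta)+aEJ(f)$. Substituting in \eqref{Qdef} gives
\begin{align*}
Q(g,g)=\Delta(1)\bigg\{&\int_0^\theta|g'|^2dx-i\tau\int_0^\theta g\,\overline{g'}\,dx+\big(1+\tfrac{i\tau}2\big)|g(\theta)|^2\\
&-2\tau\,\mathrm{Im}\big(g(\theta)\overline{J(g)}\big)\bigg\}+2\sin(\tfrac\tau2)\,|J(g)|^2 .
\end{align*}
This is real, because $\mathrm{Re}\int_0^\theta g\,\overline{g'}\,dx=\tfrac12|g(\theta)|^2$. A sesquilinear form which is real on the diagonal is Hermitian.

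In Theorem \ref{CGG} write $e_j=g_j(\theta)$ and $m_j=\int_0^\theta g_j\,dx$. Then $G_j(0)=m_j$ and $G_j'(0)=e_j$, and so
\begin{align*}
\Phi(a,b)={}&\big(E(a+b)-E(a)E(b)\big)\\
&\quad\times\Big(\int_0^\theta(g_1'-ag_1)(g_2'-bg_2)\,dx+(e_1-am_1)(e_2-bm_2)\Big)\\
&+\big(e_1-E(a)(e_1-am_1)\big)\big(e_2-E(b)(e_2-bm_2)\big).
\end{align*}
Here $e_1-am_1=Y(g_1)$. The factors $E(a+b)-E(a)E(b)$ and $e_2-E(b)(e_2-bm_2)$ vanish at $b=0$, and their derivatives there are $\kappa$ and $J(g_2)$. Take $g_1=g$ and $g_2(x)=\overline{g(\bar x)}$. Then $M(1-\rho;g_2)=\overline{M(\rho;g)}$ and $-ie^{a/2}\,\partial_b\Phi(a,0)=Q(g,g)$. Taking real parts gives \eqref{first}.

Lastly, $Z(t)=e^{-i\vartheta(t)}\zeta(\tfrac12-it)$, so $Z'(\gamma)=-ie^{-i\vartheta(\gamma)}\zeta'(1-\rho)$. Since $\vartheta(\gamma+\tau/L)-\vartheta(\gamma)=\tau/2+\epsilon_\gamma$ with $\epsilon_\gamma=O(1/L)$, we have
$$
W(\gamma)=\frac{\cos\epsilon_\gamma}{L}\,Z'(\gamma)Z(\gamma+\tau/L)\,|M(\rho;g)|^2 ,
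$$
and $\cos\epsilon_\gamma>0$ for large $T$.
\end{proof}

To a polynomial $p$ of degree at most one we associate the profile
$$
f_p(x)=\int_0^xp(\theta-u)e^{a(x-u)}\,du .
$$
It satisfies $f_p'(x)-af_p(x)=p(\theta-x)$, and
\begin{equation}\label{ends}
f_p(\theta)=\int_0^\theta p(v)e^{av}\,dv,\qquad Y(f_p)=\int_0^\theta p(v)\,dv .
\end{equation}

\begin{lem}\label{profile}
For every such $p$ and every profile $g$,
\begin{equation}\label{joined}
Q(f_p,g)=-ie^{a/2}\bigg\{\kappa\,\overline{g(\theta)}\int_{-1}^\theta p(v)\,dv+\overline{J(g)}\int_{-1}^\theta p(v)(e^{av}-E)\,dv\bigg\}.
\end{equation}
In particular, if $f_*$ is the profile associated to $p(v)=v+\tfrac{1-\theta}2$, then
\begin{equation}\label{value}
Q(f_*,f_*)=\Delta(1+\theta)\cdot\frac{(1+\theta)\sin(\pi\lambda\theta)+2\Delta(\theta)}{2\tau}.
\end{equation}
\end{lem}

\textit{Remark:} When $a=0$, the function $f_*(\theta x)$ is a multiple of $(1+\theta)x-\theta x^2$. This is the polynomial with which Conrey, Ghosh and Gonek \cite{CGG} obtained the proportion $19/27$ of simple zeroes.

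\begin{proof}
Let $p(v)=p_0+p_1v$. Integration by parts gives
$$
\int_0^\theta p(\theta-x)\overline{g'(x)}\,dx=p_0\overline{g(\theta)}+p_1\int_0^\theta\overline{g}\,dx
=\big(p_0-\tfrac12p_1\big)\overline{g(\theta)}+p_1\overline{J(g)} .
$$
From the definitions of $E$ and $\kappa$,
$$
p_0-\tfrac12p_1=\int_{-1}^0p(v)\,dv,\qquad\kappa p_1=\int_{-1}^0p(v)(e^{av}-E)\,dv .
$$
So the first term of \eqref{Qdef} contributes the part of \eqref{joined} with $-1\le v\le0$. By \eqref{ends}, the other two terms contribute the part with $0\le v\le\theta$.

Now let $p(v)=v+\tfrac{1-\theta}2$. This vanishes at the midpoint of $[-1,\theta]$, so its integral over that interval is $0$. By \eqref{joined} and \eqref{mid},
$$
Q(f_*,f_*)=\Delta(1+\theta)\,e^{i\omega}\,\overline{J(f_*)},\qquad\text{where }\omega=\pi\lambda\theta .
$$
Writing $p(v)=\tfrac12+(v-\tfrac\theta2)$ in \eqref{ends}, we find
$$
f_*(\theta)=e^{i\omega}\Big(\frac{\sin\omega}{\tau}+i\Delta(\theta)\Big),\qquad Y(f_*)=\frac\theta2 .
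$$
Hence by \eqref{YJ},
$$
e^{-i\omega}J(f_*)=\Big(\frac12-\frac i\tau\Big)\Big(\frac{\sin\omega}{\tau}+i\Delta(\theta)\Big)+\frac{i\theta}{2\tau}e^{-i\omega}.
$$
The imaginary part of this vanishes by \eqref{Delta}, and the real part is the fraction in \eqref{value}.
\end{proof}

The remaining two lemmas prepare for Theorem \ref{moments}, and their implied constants are absolute. For $1\le K\le3L/5$ put
$$
\delta=K/L,\qquad x=T^{1/K}.
$$
Then $\delta=1/\log x$ and $4\le x\le T$. Define
$$
D_K(t)=\mathrm{Re}\sum_{n\le x^2}\frac{\Lambda_x(n)}{n^{1/2+\delta+it}\log n},\qquad
P_K(t)=\delta\,\bigg|\sum_{n\le x^2}\frac{\Lambda_x(n)}{n^{1/2+\delta+it}}\bigg| .
$$

\begin{lem}\label{local}
There is an absolute constant $C_0\ge1$ such that the following hold for $T/2\le t\le3T$ and $1\le K\le3L/5$, with $s_1=\tfrac12+\delta+it$ and $H=K+P_K(t)$:
\begin{align}
\log|\zeta(s)|&\le D_K(t)+C_0H\qquad\text{for }|s-s_1|\le2\delta,\label{upper}\\
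\log|\zeta(s)|&\ge D_K(t)-C_0H\qquad\text{for }|s-s_1|\le\delta/2.\label{lower}
\end{align}
Moreover at most $C_0H$ ordinates, counted with multiplicity, lie within $\delta$ of $t$.
\end{lem}

\begin{proof}
We use \eqref{sel1} at $s_1$, and we also integrate it over $\sigma\ge\tfrac12+\delta$. Together with \eqref{sel2} this gives
\begin{equation}\label{three}
\delta\Big|\frac{\zeta'}{\zeta}(s_1)\Big|\ll H,\qquad\log|\zeta(s_1)|=D_K(t)+O(H),\qquad\sum_\rho\frac{\delta^2}{|s_1-\rho|^2}\ll H .
\end{equation}
Each zero with $|\gamma-t|\le\delta$ contributes at least $1/2$ to the last sum, which proves the final assertion.

Let $\xi(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $z_\rho=(s-s_1)/(s_1-\rho)$. The Hadamard product gives
$$
\frac{\xi(s)}{\xi(s_1)}=\exp\Big((s-s_1)\frac{\xi'}{\xi}(s_1)\Big)\prod_\rho(1+z_\rho)e^{-z_\rho}.
$$
By Stirling's formula, the logarithmic derivative of $\xi/\zeta$ is $O(L)$ in the disc $|s-s_1|\le2\delta$. As $\delta L=K$, it follows from \eqref{three} that in this disc
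$$
\log|\zeta(s)|=D_K(t)+O(H)+\sum_\rho\log\big|(1+z_\rho)e^{-z_\rho}\big|,\qquad\sum_\rho|z_\rho|^2\ll H .
$$
For all $z$ we have $\log|(1+z)e^{-z}|\le|z|^2/2$, which gives \eqref{upper}. If $|s-s_1|\le\delta/2$, then every $|z_\rho|\le1/2$ by the Riemann hypothesis. In that range $\log|(1+z)e^{-z}|\ge-|z|^2$, which gives \eqref{lower}.
\end{proof}

The variance of $D_K$ is unbounded as $T\to\infty$. We shall need only its increments, whose variance is bounded independently of $T$.

\begin{lem}\label{tail}
There is an absolute constant $C_1\ge6$ with the following property. Let $A\ge C_1$, let $j$ be an integer, and suppose that $6\le K\le3L/5$ and $K\ge A\log(2+|j|)$. Then the inequalities
\begin{equation}\label{good}
P_K(t)\le K,\qquad P_K(t+j/L)\le K,\qquad|D_K(t)-D_K(t+j/L)|\le K
\end{equation}
hold for all $t\in[0,3T]$ outside a set of measure $O\big(T(C_1/A)^{K/3}\big)$.
\end{lem}

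\begin{proof}
Put $\beta=(K+|j|)/L$. Each of the three quantities in \eqref{good} is at most the absolute value of a sum $\sum_{n\le x^2}b(n)n^{-1/2-it}$, where $b$ is supported on prime powers and
$$
|b(p^r)|\le2\min(1,\beta\log p).
$$
For the first two this follows from $\delta\,p^{-\delta}\log p\le\min(1,\delta\log p)$. For the third it follows from $r^{-1}|1-p^{-irj/L}|\le\min(2,|j|\log p/L)$. Splitting at $\log p=1/\beta$ and using Mertens' estimates, we have
$$
V:=\sum_{p\le x^2}\frac{\min(1,\beta\log p)}{p}\ll\log(2+\beta\log x)\ll\log(2+|j|)\le\frac KA .
$$
The terms with $r\ge2$ contribute $O(V+1)=O(K/A)$. This is at most $K/2$ if $C_1$ is large enough.

For the primes take $m=\lfloor K/2\rfloor$, so that $m\ge K/3$ and $x^{2m}\le T$. By the mean value theorem for Dirichlet polynomials and the multinomial theorem,
$$
\int_0^{3T}\bigg|\sum_{p\le x^2}\frac{b(p)}{p^{1/2+it}}\bigg|^{2m}dt\ll T\,m!\bigg(\sum_{p\le x^2}\frac{|b(p)|^2}{p}\bigg)^m\le T(4mV)^m .
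$$
The sum over primes therefore exceeds $K/2$ in absolute value on a set of measure
$$
\ll T\Big(\frac{16mV}{K^2}\Big)^m\le T\Big(\frac{8V}{K}\Big)^m\le T\Big(\frac{C_1}{A}\Big)^{K/3},
$$
again provided that $C_1$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{moments} and Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{moments}]
Let $C_2=4C_0+2$. Choose $A$, and then the integer $B$, so that
\begin{equation}\label{AB}
(C_1/A)^{1/3}\le e^{-qC_2-1},\qquad B\ge C_2A+1 .
\end{equation}
Both depend only on $q$. From here on, implied constants may depend on $q,\theta,R$ and $g$, but not on the integers $j$ and $k$ below.

Let $k_0=\lceil2A+R+6\rceil$. For an integer $k\ge k_0$ set
$$
K_j=k+A\log(2+|j|),\qquad j\in\mathbb Z .
$$
Call $t\in[T-1,2T+1]$ \emph{$k$-good} if \eqref{good} holds with $K=K_j$ for every $j$ such that $K_j\le3L/5$. For these $j$ we have $|j|\le T^{3/(5A)}$, so that $t+j/L\in[T/2,3T]$. By Lemma \ref{tail} and \eqref{AB},
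\begin{equation}\label{bad}
\mathrm{meas}\{t:\ t\text{ is not $k$-good}\}\ll T\sum_je^{-(qC_2+1)K_j}\ll Te^{-(qC_2+1)k}.
\end{equation}

Write
$$
\Psi(\gamma)=\max_{|z|\le R/L}|\zeta(\rho+z)M(\rho;g)| .
$$
We claim that if $t$ is $k$-good, then
\begin{equation}\label{claim}
\#\{\gamma:|\gamma-t|\le1/L\}\ll k,\qquad\text{and}\qquad\Psi(\gamma)\ll e^{C_2k}\ \text{ for }|\gamma-t|\le1/L .
\end{equation}
If $K_0\le3L/5$, the first bound follows from Lemma \ref{local} with $K=K_0$. Otherwise $k\gg L$, and it follows because an interval of unit length contains $O(L)$ ordinates.

For the second bound, write $g(x)=\sum_{r\ge B}c_rx^r$ and $\tilde g(w)=\sum_{r\ge B}c_r\,r!\,w^{-r-1}$. Then $\tilde g(w)\ll|w|^{-B-1}$ for $|w|\ge1$, and Perron's formula gives
\begin{equation}\label{perron}
\zeta(\rho+z)M(\rho;g)=\frac1{2\pi i}\int_{\mathrm{Re}\,w=L}\frac{\zeta(\rho+z)}{\zeta(\rho+w/L)}\,e^{\theta w}\,\tilde g(w)\,dw .
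\end{equation}
On the Riemann hypothesis the integrand is holomorphic for $\mathrm{Re}\,w>0$. We move the contour to the polygonal path with vertices $w_j=K_j+ij$, $j\in\mathbb Z$. The horizontal segments joining the two contours contribute nothing in the limit, because $B>A$.

Let $w$ lie on the segment from $w_j$ to $w_{j+1}$. Then $|w-w_j|\le A+1$ and $|w|\gg2+|j|$. Suppose first that $K_j\le3L/5$, and put $\delta=K_j/L$. Since $k\ge k_0$,
$$
\big|\rho+z-(\tfrac12+\delta+it)\big|\le\delta+\frac{R+1}{L}\le2\delta
$$
and
$$
\Big|\rho+\frac wL-\Big(\frac12+\delta+i\Big(t+\frac jL\Big)\Big)\Big|\le\frac{A+2}{L}\le\frac\delta2 .
$$
We may therefore apply \eqref{upper} at height $t$ and \eqref{lower} at height $t+j/L$. With \eqref{good} these give
\begin{equation}\label{ratio}
\bigg|\frac{\zeta(\rho+z)}{\zeta(\rho+w/L)}\bigg|\ll e^{(4C_0+1)K_j}.
\end{equation}
Suppose next that $K_j>3L/5$. For large $T$ we then have $\mathrm{Re}(\rho+w/L)\ge21/20$ and $|\zeta(\rho+z)|\le T^{1/2}\le e^{K_j}$, so \eqref{ratio} holds in this case too. Since $|e^{\theta w}|\ll e^{K_j}$, we conclude from \eqref{perron} and \eqref{AB} that
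$$
\Psi(\gamma)\ll\sum_j\frac{e^{C_2K_j}}{(2+|j|)^{B+1}}=e^{C_2k}\sum_j(2+|j|)^{C_2A-B-1}\ll e^{C_2k}.
$$
This proves \eqref{claim}.

Every $t$ is $k$-good once $k>3L/5$, as the condition is then empty. Let $k(t)$ be the least $k\ge k_0$ for which $t$ is $k$-good. If $k(t)=k>k_0$, then $t$ is not $(k-1)$-good. So by \eqref{claim} and \eqref{bad},
\begin{align*}
\sum_{T<\gamma\le2T}\Psi(\gamma)^q&\le\frac L2\int_{T-1}^{2T+1}\sum_{|\gamma-t|\le1/L}\Psi(\gamma)^q\,dt\\
&\ll L\int_{T-1}^{2T+1}k(t)e^{qC_2k(t)}\,dt\ll TL\Big(1+\sum_{k>k_0}ke^{-k}\Big)\ll TL .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\lambda_0<\lambda\le1$. Fix $\theta<1/2$ so close to $1/2$ that
$$
u_1<\pi\lambda(1+\theta)<\tfrac{3\pi}2 .
$$
The function $\sin u-u\cos u$ has derivative $u\sin u$, so it is positive on $(0,u_1)$ and negative on $(u_1,2\pi)$. Thus $\Delta(1+\theta)<0$, while $\Delta(\theta)$ and $\sin(\pi\lambda\theta)$ are positive. By \eqref{value}, $Q(f_*,f_*)<0$.

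Let $B$ be the integer that Theorem \ref{moments} provides for $q=4$. By the Weierstrass theorem, the polynomials divisible by $x^{B-1}$ are dense in $L^2[0,\theta]$. Since profiles vanish at $0$, the form \eqref{Qdef} is continuous for the norm $\|g'\|_{L^2[0,\theta]}$. Approximating $f_*'$ and integrating, we find a polynomial $g$, divisible by $x^B$, with $Q(g,g)<0$. Fix this $g$. By Lemma \ref{form} there is a $c_1>0$ such that for all large $T$,
\begin{equation}\label{negative}
\sum_{T<\gamma\le2T}W(\gamma)\le-2c_1TL .
\end{equation}

Define $\Psi(\gamma)$ as in the previous proof, with $R=2\pi$. By Theorem \ref{moments} and the Cauchy--Schwarz inequality,
\begin{equation}\label{psi}
\sum_{T<\gamma\le2T}\Psi(\gamma)^4\ll TL,\qquad\sum_{T<\gamma\le2T}\Psi(\gamma)^2\ll TL .
\end{equation}
The function $\phi(z)=\zeta(\rho+z/L)M(\rho;g)$ vanishes at $0$ and is bounded by $\Psi(\gamma)$ for $|z|\le2\pi$. Hence, by the Schwarz lemma,
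$$
|W(\gamma)|\le|\phi'(0)|\,|\phi(i\tau)|\le\Psi(\gamma)^2 .
$$
Let $0<\eta<1$, and suppose that an ordinate different from $\gamma$ lies within $2\pi\eta/L$ of $\gamma$. Then $\phi(z)/z$ has a zero in $|z|\le2\pi\eta$, and it is bounded by $\Psi(\gamma)$ for $|z|\le2\pi$. The Schwarz--Pick lemma now gives $|\phi'(0)|\le\eta\Psi(\gamma)$, and so $|W(\gamma)|\le\eta\Psi(\gamma)^2$. By \eqref{psi} we can fix $\eta$ so small that such $\gamma$ contribute at most $c_1TL$ in absolute value to \eqref{negative}.

Let $\mathcal S$ be the set of the remaining $\gamma\in(T,2T]$ for which $W(\gamma)<0$. Then
$$
c_1TL\le\sum_{\gamma\in\mathcal S}|W(\gamma)|\le|\mathcal S|^{1/2}\bigg(\sum_{T<\gamma\le2T}\Psi(\gamma)^4\bigg)^{1/2}\ll|\mathcal S|^{1/2}(TL)^{1/2},
$$
so $|\mathcal S|\gg TL$. By Lemma \ref{form}, each $\gamma\in\mathcal S$ satisfies \eqref{test} with $h=2\pi\lambda/L$. It therefore has properties (i) and (ii).
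\end{proof}

We end by showing that the constant $\lambda_0$ cannot be lowered by a different choice of profile.

\begin{prop}\label{optimal}
If $0<\theta<1/2$ and $0<\pi\lambda(1+\theta)<u_1$, then $Q(g,g)\ge0$ for every profile $g$.
\end{prop}

\begin{proof}
Under the hypothesis, $\Delta(\theta)$, $\Delta(1)$, $\Delta(1+\theta)$ and $\sin(\pi\lambda\theta)$ are all positive. Let $\mathcal V$ be the two-dimensional space of profiles $f_p$, with the basis given by $p=1$ and $p=v$. By \eqref{mid}, for any interval $I$ the map $p\mapsto\big(\int_Ip\,dv,\int_Ipe^{av}\,dv\big)$ has determinant
$$
d(I)=i|I|e^{av_I}\Delta(|I|).
$$
By \eqref{ends} and \eqref{YJ}, the map $f\mapsto(f(\theta),J(f))$ on $\mathcal V$ has determinant $d([0,\theta])/a$, which is not zero. It follows from \eqref{joined} that the determinant of $Q$ on $\mathcal V$ is
$$
(-ie^{a/2})^2\,\kappa\,d([-1,\theta])\,\overline{d([0,\theta])/a}=\frac{\theta(1+\theta)}{\tau}\,\Delta(\theta)\Delta(1)\Delta(1+\theta)>0 .
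$$
Since also $Q(f_*,f_*)>0$ by \eqref{value}, the form $Q$ is positive definite on $\mathcal V$.

Any profile can be written as $g=f+h$, with $f\in\mathcal V$ and $h(\theta)=J(h)=0$. Then $Q(f,h)=0$ by \eqref{joined}. As $h$ vanishes at $0$ and $\theta$, Wirtinger's inequality gives $\|h\|_2\le(\theta/\pi)\|h'\|_2$ on $[0,\theta]$. Therefore
$$
Q(h,h)=\Delta(1)\int_0^\theta(h'-i\tau h)\overline{h'}\,dx\ge\Delta(1)(1-2\lambda\theta)\|h'\|_2^2 .
$$
This is non-negative because $2\lambda\theta<\tfrac23\lambda(1+\theta)<\lambda_0<1$.
\end{proof}

A shift of the mollifier by a fixed multiple of $i/L$ amounts to multiplying its profile by an exponential, so Proposition \ref{optimal} covers the shifted mollifiers of \cite{BGMM}. With the test \eqref{test} and mollifiers of this shape, the exact threshold is $u_1/(\pi(1+\theta))$. To do better one needs a different test, mollifiers of a different shape, or Theorem \ref{CGG} for some $\theta>1/2$.

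\begin{thebibliography}{99}

\bibitem{BonHeap} A. Bondarenko and W. Heap, \emph{Half-sized gaps between zeros of the Riemann zeta function}, arXiv:2610.26038.

\bibitem{BGMM} H. M. Bui, D. A. Goldston, M. B. Milinovich and H. L. Montgomery, \emph{Small gaps and small spacings between zeta zeros}, Acta Arith. 210 (2023), 133--153. Theorem numbers refer to arXiv:2208.02359.

\bibitem{BHB} H. M. Bui and D. R. Heath-Brown, \emph{On simple zeros of the Riemann zeta-function}, Bull. Lond. Math. Soc. 45 (2013), 953--961.

\bibitem{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{Simple zeros of the Riemann zeta-function}, Proc. London Math. Soc. (3) 76 (1998), 497--522.

\bibitem{DPC} B. Durkan and A. Pearce-Crump, \emph{Small and large gaps between zeros of Dirichlet $L$-functions}, arXiv:2610.28527.

\bibitem{Harper} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

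\bibitem{HLZ} W. Heap, J. Li and J. Zhao, \emph{Lower bounds for discrete negative moments of the Riemann zeta function}, Algebra Number Theory 16 (2022), 1589--1625.

\bibitem{Inoue} S. Inoue, \emph{Small gaps between consecutive zeros of the Riemann zeta-function}, arXiv:2604.05733.

\bibitem{Kirila} S. Kirila, \emph{An upper bound for discrete moments of the derivative of the Riemann zeta-function}, Mathematika 66 (2020), 475--497.

\bibitem{Lam} Y. Lamzouri, \emph{The distribution of small gaps between zeros of the Riemann zeta function}, arXiv:2611.14486.

\bibitem{LR} S. Lester and M. Radziwi{\l}{\l}, \emph{Signs of Fourier coefficients of half-integral weight modular forms}, Math. Ann. 379 (2021), 1553--1604.

\bibitem{MM} H. Maier and H. L. Montgomery, \emph{The sum of the M\"obius function}, Bull. Lond. Math. Soc. 41 (2009), 213--226.

\bibitem{Mont} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24, Amer. Math. Soc., 1973, 181--193.

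\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \emph{Gaps between zeros of the zeta function}, Topics in Classical Number Theory, Colloq. Math. Soc. J\'anos Bolyai 34, North-Holland, 1984, 1079--1106.

\bibitem{Selberg} A. Selberg, \emph{On the remainder in the formula for $N(T)$, the number of zeros of $\zeta(s)$ in the strip $0<t<T$}, Avh. Norske Vid. Akad. Oslo I (1944), no. 1.

\bibitem{SoundMom} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. (2) 170 (2009), 981--993.

\bibitem{SoundMob} K. Soundararajan, \emph{Partial sums of the M\"obius function}, J. Reine Angew. Math. 631 (2009), 141--152.

\bibitem{Titch} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
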